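# A Tight Lower Bound for Data-Flow Analysis on Reducible Flow Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarjan showed in 1981 that data-flow problems on a reducible flow graph with $n$ vertices and $m$ edges can be solved with $O(m\,\alpha(m,n))$ operations, where $\alpha$ is the inverse Ackermann function. It has remained open whether linearly many operations suffice. We prove that, in the worst case, monotone Boolean circuits for live variable analysis need $\Omega(m\,\alpha(m,n))$ gates. The same bound follows for path expressions and for elimination algorithms that compute reaching definitions. Tarjan's bound is therefore optimal in all three settings.

## 1 Introduction

Data-flow analysis determines which facts may hold at each point of a program. The classical instances, such as live variables and reaching definitions, store these facts in bit vectors and combine them by conjunction and disjunction. The cost of an algorithm is the number of such operations.

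The flow graphs of most programs are *reducible*, which means that every loop has a single entry. The search for the fastest algorithm on these graphs began with interval analysis [2], which is quadratic in the worst case. Ullman [22] and Graham and Wegman [9] lowered the cost to $O(m\log m)$. Tarjan [19, 20] then reached $O(m\,\alpha(m,n))$, by computing regular expressions for the paths of the graph and interpreting them as transfer functions. His algorithm is still the basis of algebraic program analysis [14, 15, 24].

The factor $\alpha(m,n)$ also appeared in early algorithms for dominators and for testing reducibility, and in both cases it was later removed [4, 8]. For data-flow analysis it has been neither removed nor shown to be necessary. Superlinear lower bounds are known for iterative algorithms, which never compose transfer functions [16, 17], but Tarjan's algorithm is faster than those bounds allow. To our knowledge, no superlinear bound on reducible graphs was known in a model that includes it.

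We show that the factor is necessary. For all $m\ge 2n$, we construct a reducible flow graph on which deciding the liveness of a single variable takes $\Omega(m\,\alpha(m,n))$ conjunctions and disjunctions. The bound holds for arbitrary monotone circuits. A circuit may be tailored to the graph at no cost, and its intermediate values need not describe paths. We then transfer the bound to algorithms that manipulate transfer functions, and to path expressions.

## 2 Overview

We first illustrate the problem on a small program. We then explain the obstacle to a lower bound, and how the technical sections get past it.

**Live variables.** In the program below, the conditions are unknown, and each of `S1`, …, `S4` may or may not overwrite `z`.

```
A: loop { use(z);
     B: loop {
          if (..) { S1;
                    C: loop { if (..) { S2; continue B }
                              else    { S3; continue A } } }
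          else    { S4; continue A } } }
```

The variable `z` is *live* at a point if some path leads from there to `use(z)` without overwriting it. Let $x_j$ be true when `Sj` leaves `z` alone. Then `z` is live at `C` exactly when $x_3\vee(x_2\wedge x_4)$ holds. The second disjunct describes a path that jumps out to `B`, descends into another branch, and jumps out again. Paths that do this many times are the source of our lower bound.

The formula depends only on the flow graph, so a compiler can evaluate it on bit vectors and treat all variables at once. In this way a bit-vector algorithm amounts to a monotone circuit for each graph.

**Path expressions.** Tarjan's algorithm summarizes a loop by multiplying the edges on the way from its header to each jump back. When loops are deeply nested these products overlap, and the factor $\alpha(m,n)$ is the cost of sharing work between them. Computing a prescribed family of such products is known to need superlinearly many operations [6, 18].

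**The open question.** Can an analysis avoid this cost? It is never asked for the individual products, only for certain disjunctions of them. Moreover, one linear pass over the graph handles a descent into *every* branch, at *every* nesting depth. A bounded number of passes therefore accounts for all paths with a bounded number of jumps [11]. A lower bound has to use paths with many jumps, and has to show that no circuit can profit from sharing passes between depths.

**This paper.** Section 3 defines the models and states the main theorems. Section 4 constructs a tree with many downward paths, called *runs*. Each run has $t$ marked edges, where $t$ is proportional to $\alpha(m,n)$, and is followed by a jump to a vertex above its start.

In Section 5 we prune this graph from the top down, leaving one random run at each vertex as its only way out. In Section 6 we compare two runs that start at the same vertex. Because a circuit is acyclic, its work on each of them cannot depend on its work on the other. So, with constant probability, pruning makes the work on a given run useless for the runs below it. This lets us charge $\Omega(t)$ gates to a constant fraction of the runs. Section 7 derives the bound for transfer functions and path expressions.

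The main theorems are proved in the text, and the supporting lemmas in the appendices.

## 3 Circuits and Programs on Flow Graphs

This section fixes the three tasks whose complexity we determine. Graphs are directed and may have parallel edges. Paths may repeat vertices, and an edge leads from its *tail* to its *head*.

**Definition 3.1** ([10]). A *flow graph* $(V,E,r)$ is a finite graph in which every vertex is reachable from the *entry* $r$. A vertex $v$ *dominates* $w$ if every path from $r$ to $w$ visits $v$. The flow graph is *reducible* if deleting all edges whose head dominates their tail leaves an acyclic graph.

**Circuits.** A *monotone circuit* over $E$ is a sequence of *nodes*. Each node is an input $x_d$ with $d\in E$, a constant $0$ or $1$, or a *gate* that applies $\wedge$ or $\vee$ to two earlier nodes, its *operands*. The *size* is the number of gates. A *wire* is a pair $(g,e)$ in which $g$ is an operand of $e$. We identify an assignment with the set $X\subseteq E$ of edges that it makes true, and write $g(X)$ for the value of $g$.

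**Definition 3.2.** Let $\mathsf{live}_v(X)=1$ if and only if some path from $v$ to $r$ uses only edges of $X$. A *liveness circuit* is a monotone circuit that has, for each vertex $v$, a node computing $\mathsf{live}_v$.

This is the special case of live variable analysis in which the only use is at $r$.

*Remark 3.3.* The model also covers algorithms that branch on the contents of their bit vectors, provided that they accept vectors of any length and create new ones only by $\wedge$ and $\vee$. Run such an algorithm with one bit position for every $X\subseteq E$. The operations it performs then form a liveness circuit.

**Programs.** A *regular program* is also a sequence of nodes. It has one input node for each edge and a constant node $1$. Every other node is an *operation* $a+b$, $a\cdot b$ or $a^*$ on earlier nodes. One node is the *output*, and the *size* is the number of operations. Such a program is a regular expression with shared subexpressions, and denotes a nonempty subset of $E^*$. We omit the constant for the empty set, which can be simplified away.

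A regular program can also be evaluated on transfer functions. A pair of bits $(p,\gamma)$ stands for the function $z\mapsto (z\wedge p)\vee\gamma$. Identity, join, composition and closure are then given by

$$
\begin{aligned}
1&=(1,0), & (p,\gamma)+(p',\gamma')&=(p\vee p',\ \gamma\vee\gamma'),\\
(p,\gamma)^*&=(1,\gamma), & (p,\gamma)\cdot(p',\gamma')&=(p\wedge p',\ (\gamma\wedge p')\vee\gamma').
\end{aligned}
$$

An edge $d$ receives the pair $(x_d,y_d)$, where $x_d$ says that $d$ preserves a definition and $y_d$ says that $d$ generates it.

**Definition 3.4.** A regular program is a *path program* if it denotes the set of all paths from $r$ to $r$. It *solves reaching definitions* if the second component of its output is always

$$\bigvee_{d\in E}\ y_d\wedge \mathsf{live}_{\mathrm{head}(d)}(x).$$

An elimination algorithm for reaching definitions yields a program of the second kind, if we retain only its answer at $r$. Such a program need not denote all paths, and it may denote words that are not paths.

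**Bounds.** Following [21], let $A_1(x)=2^x$ and $A_{i+1}(x)=A_i^{(x)}(2)$ for integers $x\ge1$, where the superscript denotes iteration. Put

$$\alpha(m,n)=\min\{\,i\ge1 : A_i(\lfloor m/n\rfloor)>\log_2 n\,\}.$$

**Theorem 3.5** (Tarjan [20]). *For a reducible flow graph with $n$ vertices and $m\ge n$ edges, regular expressions with shared subexpressions for the paths from $r$ to each vertex can be computed in time $O(m\,\alpha(m,n))$. In particular, there is a path program of that size.*

Our two main theorems match this bound. We have not optimized the constants.

**Theorem 3.6** (Lower Bound I). *For all $n\ge2$ and $m\ge2n$, there is a reducible flow graph $G_{m,n}$ with $n$ vertices and $m$ edges whose liveness circuits all have size at least $m\,\alpha(m,n)/4000$.*

**Theorem 3.7** (Lower Bound II). *Every path program for $G_{m,n}$, and every regular program that solves reaching definitions on $G_{m,n}$, has size at least $m\,\alpha(m,n)/16000$.*

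## 4 Trees with Marked Runs

We now build the hard graphs. In our trees, edges point away from the root and all leaves have the same depth. The *height* of a vertex is its distance to the leaves. We write $T(w)$ for the set consisting of $w$ and its descendants.

**Definition 4.1.** A *$(t,k)$-system* consists of a tree and a set $Q$ of *runs*. All vertices of height $i\ge1$ have the same number $\Delta_i\ge 2^{i+3}t$ of children. A run is a path from a vertex, its *top*, to a leaf, and $t$ of its edges are designated as its *marks*. We require the following.

- **(S1)** Exactly $k$ runs end at each leaf.
- **(S2)** The number of runs that begin with a given edge depends only on the height of its tail, and is positive at the root.
- **(S3)** Distinct runs with the same top do not contain each other's marks.
- **(S4)** If the top of $q'$ has smaller height than the top of $q$, then $q'$ contains at most one mark of $q$, and any such edge is also a mark of $q'$.

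Systems exist as soon as the tree is allowed to be large enough. The construction is a double recursion of the kind used for partial sums [6, 23].

**Lemma 4.2.** *Let $t\ge3$, $k\ge1$ and $\log_2 n\ge A_{2t+2}(k)$. There is a $(t,k)$-system with at least $n/8$ and at most $n/4$ leaves.*

Write $Q(h)$ for the set of runs with top $h$. We call $h$, and its height, *active* if $Q(h)\ne\emptyset$. By (S2), this depends only on the height.

**Definition 4.3.** The *graph of a system* extends the tree as follows. Add an entry $r$ with an edge to the root. For an active vertex $h$, let $\mathrm{up}(h)$ be its nearest active proper ancestor, or $r$ if $h$ is the root. For each $q\in Q(h)$, add a *back edge* $b_q$ from the leaf of $q$ to $\mathrm{up}(h)$.

**Lemma 4.4.** *For each tree vertex $w$, the only edge that enters $T(w)$ from outside is the edge from the parent of $w$, or from $r$ if $w$ is the root. The graph of a system is reducible.*

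We write $c(q)$ for the second vertex of a run $q$, and $\hat q$ for the set consisting of $b_q$ and the edges of $q$. The *branch* $B(c)$ of a non-root tree vertex $c$ consists of the tree edge into $c$ and all edges with tail in $T(c)$. Thus $\hat q\subseteq B(c(q))$.

## 5 Pruning Graphs and Circuits

Fix a $(t,k)$-system, and a liveness circuit $\Gamma$ of size $s$ for its graph. We remove edges from the graph, one height at a time, and track the effect on $\Gamma$. In this section and the next, $i$ and $i'$ range over active heights.

### 5.1 Pruning the graph

For every active vertex $h$, choose a run $\tau(h)\in Q(h)$ uniformly and independently. A tree vertex is *discarded* if it lies in $T(c(\tau(h)))$ for some $h$, and is *kept* otherwise. Whether a vertex is kept depends only on the choices at its proper ancestors. Ancestors of kept vertices are kept.

**Definition 5.1.** *Pruning* at a kept active vertex $h$ deletes

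1. every edge of $B(c(\tau(h)))$ outside $\widehat{\tau(h)}$, and
2. every back edge $b_q$ with $q\in Q(h)\setminus\{\tau(h)\}$.

For $j\ge0$, let $E_j$ be the set of edges left after pruning at all kept active vertices of height greater than $j$. Let $\rho(h)$ be the union of the sets $\widehat{\tau(h')}$ over the active proper ancestors $h'$ of $h$.

The sets $E_j$ shrink as $j$ decreases. Just before we prune at $h$, each of its runs can still be completed to a path to $r$.

**Lemma 5.2.** *Let $h$ be a kept vertex of active height $i$.*

1. *No edge of $\widehat{\tau(h)}$ is ever deleted, and each of its tree edges has a discarded head. The same is true of $\rho(h)$.*
2. *The edges of $\rho(h)$ form a path from $\mathrm{up}(h)$ to $r$. They avoid $B(c)$ for every child $c$ of a kept vertex of height $i$.*
3. *We have $\hat q\subseteq E_i$ for all $q\in Q(h)$. The only edges of $E_i$ that leave $T(h)$ are the $b_q$ with $q\in Q(h)$.*

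### 5.2 Pruning the circuit

A node of $\Gamma$ may combine inputs from all over the graph. To localize nodes, we retain only those that are true on some small assignment.

**Definition 5.3.** A *test of height $i$* is a set

$$\rho(h)\cup\bigl(E_i\cap(B(c)\cup B(c'))\bigr),$$

where $h$ is a kept vertex of height $i$ and $c,c'$ are children of $h$, possibly equal. The circuit $\Gamma_i$ arises from $\Gamma$ by replacing with the constant $0$ every node that is false, in $\Gamma$, on all tests of height $i$. We write $g_i$ for the function that the node $g$ computes in $\Gamma_i$.

Tests of height $i$ are subsets of $E_i$. The set $E_i$, these tests and $\Gamma_i$ depend only on the choices at heights greater than $i$.

**Lemma 5.4.** *Let $g$ be a node.*

1. *If $i'\le i$, then $g_{i'}\le g_i\le g$ pointwise.*
2. *The functions $g_i$ and $g$ agree on every subset of a test of height $i$.*
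3. *If $g_i$ is not identically $0$, then it is true on some test of height $i$.*

We say that $g$ *needs* an edge $d$ *at height $i$* if $g_i(E_i\setminus\{d\})=0$. Monotonicity and Lemma 5.4 give two rules that we use throughout.

- **(N1)** If $g$ needs $d$ at height $i$, then it needs $d$ at every height $i'\le i$.
- **(N2)** If $g$ needs $d$ at height $i$, and $g_i(X)=1$ for some $X\subseteq E_i$, then $d\in X$.

**Definition 5.5.** Let $q$ be a run whose top is kept and has height $i$, and put

$$R_q=\bigl(E_i\setminus B(c(q))\bigr)\cup\hat q .$$

A node $g$ is *attached* to $q$ if $g_i(R_q)=1$ and $g$ needs some mark of $q$ at height $i$.

**Lemma 5.6.** *For each $i$, a node is attached to at most two runs whose tops have height $i$.*

## 6 Lower Bound for Liveness Circuits

By Lemma 5.6, runs that start at the same height share little work. A node may still be attached to runs at many different heights, as the nodes of a linear pass are. To prove Theorem 3.6, we identify work that cannot be shared in this way.

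### 6.1 Comparing two runs

Let $h$ be a kept vertex of active height $i$. For $q\in Q(h)$, write $E[q]$ for the value that $E_{i-1}$ takes when $\tau(h)$ is set to $q$ and all other choices stay the same.

**Definition 6.1.** Let $q,q^*\in Q(h)$ with $c(q)\ne c(q^*)$.

1. For a mark $d$ of $q$, an *exit for $(q,d)$* is a wire $(g,e)$ such that $g$ is attached to $q$ and, at height $i$, the node $g$ needs $d$ but $e$ does not.
2. The run $q$ *wins against* $q^*$ if, for every mark $d$ of $q$, some exit $(g,e)$ for $(q,d)$ satisfies $e_i(E[q^*]\setminus\{d\})=0$.
3. The two runs are *linked* if there is a gate such that, among this gate and its operands, some node is attached to $q$ and some node is attached to $q^*$.

None of these notions depends on $\tau(h)$.

An exit is a place where the circuit merges $q$ with an alternative that avoids $d$. If $q$ wins against $q^*$, then choosing $q^*$ destroys that alternative, so the wire can never again be an exit for $d$. If the alternative survives, it relies on the circuit's work on $q^*$. Two runs can rely on each other only if they meet at a gate, and this gives the central lemma of the paper.

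**Lemma 6.2.** *Let $q,q^*\in Q(h)$ with $c(q)\ne c(q^*)$. If they are not linked, then one of them wins against the other.*

### 6.2 Counting gates

Call a run $q\in Q(h)$ *successful* if its leaf is kept and it wins against $\tau(h)$. A gate links only boundedly many pairs at each height, and few leaves are discarded. Lemma 6.2 therefore produces many successful runs.

**Lemma 6.3.** *The expected number of successful runs is at least $|Q|/4-2s/t$.*

For each mark of a successful run, the circuit spends either an exit of its own or a conjunction that joins it to another mark. By (S3) and (S4), only boundedly many runs can share these expenses.

**Lemma 6.4.** *For every outcome of the choices, at most $12s/t$ runs are successful.*

The first main theorem follows by comparing the two counts.

**Theorem 3.6** (Lower Bound I). *For all $n\ge2$ and $m\ge2n$, there is a reducible flow graph $G_{m,n}$ with $n$ vertices and $m$ edges whose liveness circuits all have size at least $m\,\alpha(m,n)/4000$.*

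*Proof.* Write $\alpha=\alpha(m,n)$. Suppose first that $\alpha\le8$. Take an edge from $r$ to each of $n-1$ other vertices, and $m-n+1$ parallel edges from one such vertex $v$ to $r$. The function $\mathsf{live}_v$ depends on $m-n+1$ inputs, so it needs at least $m-n\ge m/2$ gates.

Now let $\alpha\ge9$, and put $k=\lfloor m/n\rfloor$ and $t=\lfloor(\alpha-3)/2\rfloor$. Then $t\ge3$ and $t\ge\alpha/4$. Since $2t+2<\alpha$, we have $A_{2t+2}(k)\le\log_2n$. Lemma 4.2 gives a $(t,k)$-system with $L$ leaves, where $n/8\le L\le n/4$. It has $|Q|=kL$ runs, so $m/16\le|Q|\le m/4$.

The graph of this system is reducible by Lemma 4.4, and has at most $2L$ vertices. Add new vertices, each with one edge from $r$, until there are $n$. There are now $n-1+|Q|\le m$ edges. Add parallel copies of an edge out of $r$ until there are $m$, and call the result $G_{m,n}$. It is still reducible.

Given a liveness circuit of size $s$ for $G_{m,n}$, set the inputs of the added edges to $0$. This yields a liveness circuit for the graph of the system. Lemmas 6.3 and 6.4 give $|Q|/4-2s/t\le12s/t$, and hence

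$$s\ \ge\ \frac{t\,|Q|}{56}\ \ge\ \frac{m\,\alpha}{4\cdot16\cdot56}\ \ge\ \frac{m\,\alpha}{4000}.\qquad\square$$

*Remark 6.5.* The graph of a system comes from a program like the one in Section 2. Inner vertices are labelled loops whose bodies select a child, and back edges are labelled `continue` statements. Expanding each selection into two-way conditionals, and placing a statement on each original edge, increases the size by a constant factor. Taking $m=2n$, we obtain goto-free programs of length $O(n)$ that require $\Omega(n\,\alpha(n,n))$ gates.

## 7 Lower Bound for Regular Programs

We obtain the second main theorem from the first by two reductions. The first is the standard interpretation of path expressions as transfer functions [19].

**Lemma 7.1.** *Every path program solves reaching definitions.*

The second reverses the direction of the analysis. The output of a regular program is linear in the bits $y_d$, and its coefficients are the liveness functions. All of these can be computed in one backward sweep, as in the differentiation method of Baur and Strassen [3].

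**Lemma 7.2.** *If a regular program of size $s$ solves reaching definitions on a flow graph, then that graph has a liveness circuit of size at most $4s$.*

**Theorem 3.7** (Lower Bound II). *Every path program for $G_{m,n}$, and every regular program that solves reaching definitions on $G_{m,n}$, has size at least $m\,\alpha(m,n)/16000$.*

*Proof.* By Lemma 7.1, it suffices to consider a program that solves reaching definitions. If its size is $s$, then Lemma 7.2 and Theorem 3.6 give $4s\ge m\,\alpha(m,n)/4000$. $\square$

The same two lemmas carry the upper bound of Theorem 3.5 over to the other two tasks.

**Corollary 7.3.** *On reducible flow graphs with $n\ge2$ vertices and $m\ge2n$ edges, the worst-case minimum size is $\Theta(m\,\alpha(m,n))$ for path programs, for regular programs that solve reaching definitions, and for liveness circuits.*

## 8 Related Work

The closest earlier lower bounds for data-flow analysis concern iterative algorithms. Kennedy [13] proposed propagating information along a precomputed *node listing*. Aho and Ullman [1] constructed listings of length $O(n\log n)$ for sparse reducible graphs, and Markowsky and Tarjan [16] proved this length necessary. Tarjan [17] gave further lower bounds for iterative methods. These bounds come from the order in which an algorithm must follow paths with many back edges. Lemma 6.2 exploits an obstruction of the same kind, but applies to circuits that may also build shortcuts.

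Bounds of inverse Ackermann type are known when the products to be computed are prescribed. Tarjan [18] treated monotone networks for conjunctions along paths in a tree. Yao [23] and Chazelle and Rosenberg [6] treated sums over intervals in a semigroup. The double recursion in Lemma 4.2, and the idea of charging each query once per level of recursion, come from this line of work. Our contribution is to show that a data-flow analysis incurs this cost although none of those products is among its outputs. In doing so we follow a pair of assignments from a gate down to an input, a technique due to Karchmer and Wigderson [12].

Chatterjee, Choudhary and Pavlogiannis [5] proved an inverse Ackermann bound for a different problem of program analysis, Dyck reachability on bidirected graphs, by a reduction from union-find.

Faster algorithms exist for restricted control flow. The cost of the Graham–Wegman algorithm is linear when every loop has one exit [9], and bounded treewidth can also be exploited [7]. Our graphs have jumps across unboundedly many loops, so these results do not apply to them.

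## 9 Discussion

We have determined, up to a constant factor, how many operations data-flow analysis requires on reducible flow graphs, both for monotone bit-vector algorithms and for algorithms on transfer functions. The factor $\alpha(m,n)$ is part of the size of the shortest computation. No improvement in data structures can remove it from an algorithm that outputs path expressions.

The bound extends to other path problems. For example, a $(\min,+)$ circuit that computes all distances to $r$, for weights in $[0,\infty]$, becomes a liveness circuit when finite values are read as $1$ and $\infty$ as $0$. It therefore needs $\Omega(m\,\alpha(m,n))$ gates on $G_{m,n}$. Distances *from* $r$ need only $O(m)$ gates, because back edges can be ignored.

Our results count operations, and do not bound the running time of arbitrary algorithms. For a single variable, a graph search decides liveness in linear time. Two questions about circuits remain. The first is whether negations help; a superlinear bound in that model would be a major advance in circuit complexity. The second concerns forward problems, for which Theorem 3.7 covers programs on transfer functions. We do not know whether a monotone circuit for reaching definitions can do better by taking conjunctions of values that both depend on the bits $y_d$.

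## A Proofs for Section 4

We use four elementary facts about the functions $A_i$.

**Lemma A.1.** *For all $i,x,p\ge1$:*

1. *$A_i(x)\ge2^x$ and $A_i(x+1)\ge2A_i(x)$;*
2. *$A_i^{(p)}(x)\le A_{i+1}(x+p)$;*
3. *$A_i(A_i(x))\le A_{i+1}(x)$ if $x\ge4$;*
4. *$A_i(x+i+1)\le A_{i+2}(x)$.*

*Proof.* Item 1 follows by induction on $i$, because $A_i(y)\ge2^y\ge2y$. For item 2, use $A_{i+1}(x+p)=A_i^{(p)}(A_{i+1}(x))$. For item 3, use $A_{i+1}(x)=A_i^{(2)}(A_{i+1}(x-2))$ and $2^{x-2}\ge x$.

For item 4, note that $A_i^{(x-1)}(2)\ge x+1$, so $A_{i+1}(x)\ge A_i(x+1)$. Iterating this gives $A_{i+1}(x)\ge A_1(x+i)\ge x+i+1$. Hence

$$A_{i+2}(x)\ge A_{i+1}(x+1)=A_i(A_{i+1}(x))\ge A_i(x+i+1).\qquad\square$$

*Proof of Lemma 4.2.* Let $\Delta_i=2^{i+3}t$ and $L_i=\Delta_1\cdots\Delta_i$, with $L_0=1$. We work in a sufficiently high tree with these degrees.

*Construction.* For $j,\kappa\ge1$ and $a\ge0$, we define a height $H_j(a,\kappa)>a$ and a family $\mathcal F_j(a,\kappa)$ of downward paths. Each path starts at a height in $(a,H_j(a,\kappa)]$, ends at height $a$, and has $j$ marks. Exactly $\kappa$ paths end at each vertex of height $a$. The family satisfies (S2)–(S4), with the positivity in (S2) required at height $H_j(a,\kappa)$.

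For $j=1$, let $H_1(a,\kappa)=a+\kappa$. Take all paths of length $1,\dots,\kappa$ that end at height $a$, and mark the last edge of each. Property (S2) holds because degrees depend only on heights. A path contains the mark of another only if both end at the same vertex. In that case they have different tops and the same mark, which gives (S3) and (S4).

For $j>1$, put $a_0=a+1$ and proceed in phases $p=1,\dots,\kappa$. In phase $p$, let

$$\kappa_p=L_{a_{p-1}}/L_a,\qquad a_p=H_{j-1}(a_{p-1},\kappa_p).$$

Each vertex $w$ of height $a_{p-1}$ is the end of $\kappa_p$ paths of $\mathcal F_{j-1}(a_{p-1},\kappa_p)$, and has $\kappa_p$ descendants of height $a$. Match these paths bijectively with these descendants. Extend each path down to its partner, retain its marks, and also mark its new last edge. Let $\mathcal F_j(a,\kappa)$ consist of the paths of all phases, and put $H_j(a,\kappa)=a_\kappa$.

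Each vertex of height $a$ is the end of one path from each phase. The tops in phase $p$ have heights in $(a_{p-1},a_p]$, and these intervals are disjoint. First edges are unchanged by the extension, so (S2) is inherited.

For (S3) and (S4), let $q\ne q'$, where the top of $q'$ is no higher than that of $q$. Let $p$ be the phase of $q$. There are two cases.

- Suppose that $q'$ is also in phase $p$. The paths end at different vertices, so $q'$ does not contain the last edge of $q$. The other marks of $q$ lie above height $a_{p-1}$, where the induction hypothesis applies.
- Suppose that $q'$ is in an earlier phase. Then its top has height at most $a_{p-1}$, so it is strictly lower than the top of $q$. The only mark of $q$ that $q'$ can contain is the last edge of $q$. If it does, this edge is also last on $q'$, and hence is a mark of $q'$.

Thus $\mathcal F_t(0,k)$ is a $(t,k)$-system on the tree of height $H=H_t(0,k)$.

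*Size.* For $y\ge\max(t,7)$ we have

$$L_y\le(2^{y+3}t)^y\le2^{y(2y+3)}\le2^{2^y}.$$

We claim that $H_j(a,\kappa)\le A_{2j-1}(x)$ whenever $x\ge\max(a,\kappa,t,7)$. For $j=1$, this follows from $2x\le2^x$. For $j>1$, write $F=A_{2j-3}$. If $y\ge\max(a_{p-1},x)$, then $a_{p-1}$ and $\kappa_p$ are both at most $2^{2^y}\le F(F(y))$. So $a_p\le F^{(3)}(y)$ by induction. Starting from $a_0\le x+1$, Lemma A.1 gives

$$a_\kappa\le F^{(3x)}(x+1)\le A_{2j-2}(4x+1)\le A_{2j-2}(A_{2j-2}(x))\le A_{2j-1}(x).$$

Apply the claim with $x=k+2t\ge7$, and put $y=A_{2t-1}(x)$. Then $H\le y$, so $\log_2L_H\le2^y\le A_{2t-1}(y)\le A_{2t}(x)$. Therefore

$$\log_2(4L_H)\le A_{2t}(x)+2\le A_{2t}(k+2t+1)\le A_{2t+2}(k)\le\log_2n .$$

The tree thus has at most $n/4$ leaves. The heights chosen in the construction depend only on the degrees at heights below $H$. We may therefore double the degree of the root, and repeat the construction, until the number of leaves lies between $n/8$ and $n/4$. $\square$

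*Proof of Lemma 4.4.* A back edge leads from a leaf to one of its ancestors, or to $r$. If its head lies in $T(w)$, then so does its tail. This proves the first claim. It follows that every tree vertex dominates its descendants, so the head of every back edge dominates its tail. Deleting the back edges leaves a tree rooted at $r$. $\square$

## B Proofs for Section 5

*Proof of Lemma 5.2.* For a kept active vertex $h'$, call $B(c(\tau(h')))$ the *chosen branch* of $h'$. We begin with two observations.

First, the chosen branches of distinct kept vertices are disjoint. Otherwise one of the two chosen children would be a proper descendant of the other, and its parent would be discarded.

Second, let $v$ be a kept vertex of height $i$, and let $h'$ be a kept active vertex of greater height. The vertex $c(\tau(h'))$ is discarded and has height at least $i$, so its subtree is disjoint from $T(v)$. Hence no edge of the chosen branch of $h'$ has its tail in $T(v)$.

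For item 1, pruning at $h$ spares $\widehat{\tau(h)}$. Pruning at another vertex deletes only edges of its own chosen branch and back edges of its own runs. By the first observation, none of these lies in $\widehat{\tau(h)}$. The tree edges of $\tau(h)$ have their heads in $T(c(\tau(h)))$, so these heads are discarded. The claim for $\rho(h)$ follows, as the ancestors of $h$ are kept.

For item 2, each $\widehat{\tau(h')}$ is a path from $h'$ to $\mathrm{up}(h')$, and these paths concatenate. The second observation gives the disjointness.

For item 3, the second observation shows that the only edges with tail in $T(h)$ that are missing from $E_i$ are back edges of runs with tops above $h$. So $\hat q\subseteq E_i$ for $q\in Q(h)$. Any edge that leaves $T(h)$ is a back edge $b_q$ with tail in $T(h)$. If the top of $q$ were a proper descendant of $h$, the head of $b_q$ would lie in $T(h)$, because $h$ is active. If the top is a proper ancestor $h'$ of $h$, then $q\ne\tau(h')$ because $h$ is kept, and so $b_q\notin E_i$. This leaves only $q\in Q(h)$. $\square$

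*Proof of Lemma 5.4.* We first show that a test $X'$ of height $i'<i$ is contained in a test of height $i$. Let $h'$ be the vertex at which $X'$ is formed, let $h$ be its ancestor of height $i$, and let $c$ be the child of $h$ with $h'\in T(c)$. Every edge of $X'$ lies in $\rho(h)$, in $\widehat{\tau(h)}$ or in $B(c)$. Also $X'\subseteq E_{i'}\subseteq E_i$. So $X'$ is contained in the test formed at $h$ with the children $c$ and $c(\tau(h))$.

By monotonicity, every node replaced in $\Gamma_i$ is therefore also replaced in $\Gamma_{i'}$. Item 1 follows by induction along the circuit. Item 2 follows by the same induction, since a replaced node is already false on all subsets of tests. For item 3, the node $g$ has not been replaced, so $g$ is true on some test, and so is $g_i$ by item 2. $\square$

*Proof of Lemma 5.6.* Suppose that $g$ is attached to some run whose top has height $i$. By Lemma 5.4, $g_i$ is true on a test, formed at a vertex $h$ with children $c,c'$, say.

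Let $q$ be any run with top of height $i$ to which $g$ is attached. By (N2), the test contains a mark of $q$. This mark lies in $B(c(q))$, so it is not in $\rho(h)$, by Lemma 5.2(2). Branches of distinct vertices of equal height are disjoint, and hence $c(q)\in\{c,c'\}$.

Suppose that $g$ is attached to distinct runs $q,q'$ with $c(q)=c(q')$. These runs have the same top. By (N2), some mark of $q'$ lies in $R_q\cap B(c(q))=\hat q$. This contradicts (S3), so there is at most one run for each of $c$ and $c'$. $\square$

## C Proofs for Section 6

We find exits by following two assignments down the circuit. In the next lemma and in the proof of Lemma 6.2, $h$ is a kept vertex of active height $i$, and all needs are at height $i$.

**Lemma C.1.** *Let $d$ be a mark of $q\in Q(h)$, and let $Y\subseteq R_q$ and $C$ be sets of edges with $Y\setminus C=\{d\}$. Suppose that a node $f$ does not need $d$, and that $f_i(Y)=1$ and $f_i(C)=0$. Then there is an exit $(g,e)$ for $(q,d)$ such that $e_i(C)=0$, and $e$ equals or precedes $f$.*

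*Proof.* A gate of $\Gamma_i$ that is true on $Y$ and false on $C$ has an operand with the same property. Starting from $f$, follow such operands until an input is reached. This input must be $x_d$, which needs $d$. Since $f$ does not need $d$, we have followed a wire $(g,e)$ where $g$ needs $d$ and $e$ does not. We have $g_i(R_q)\ge g_i(Y)=1$, so $g$ is attached to $q$. $\square$

*Proof of Lemma 6.2.* Suppose that neither run wins against the other. Then there are marks $d$ of $q$ and $d^*$ of $q^*$ such that

- every exit $(g,e)$ for $(q,d)$ has $e_i(E[q^*]\setminus\{d\})=1$, and
- every exit $(g,e)$ for $(q^*,d^*)$ has $e_i(E[q]\setminus\{d^*\})=1$.

We show that the runs are linked. Let

$$C=\bigl(E[q]\cup E[q^*]\bigr)\setminus\{d,d^*\}.$$

*There is no path from $h$ to $r$ within $C$.* By Lemma 5.2(3) and the definition of pruning, the only edges of $C$ that leave $T(h)$ are $b_q$ and $b_{q^*}$. By Lemma 4.4, every path from $h$ to the leaf of $q$ uses $d$. Likewise, every path from $h$ to the leaf of $q^*$ uses $d^*$. Neither edge is in $C$.

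*Some exit $(g,e)$ for $(q,d)$ has $e_i(C)=0$.* Let $f$ be the node of $\Gamma$ that computes $\mathsf{live}_h$. Then $f_i(C)\le f(C)=0$. The sets $Z=\hat q\cup\rho(h)$ and $Z^*=\widehat{q^*}\cup\rho(h)$ are paths from $h$ to $r$, and both are subsets of a test. So $f_i(Z)=f_i(Z^*)=1$ by Lemma 5.4. Since $Z^*\subseteq E_i\setminus\{d\}$, the node $f$ does not need $d$. By Lemma 5.2, we have $Z\subseteq R_q$, $Z\subseteq E[q]$ and $d^*\notin Z$. Thus $Z\setminus C=\{d\}$, and Lemma C.1 applies.

*The earliest such exit links the runs.* Among all exits $(g,e)$ for $(q,d)$ or for $(q^*,d^*)$ with $e_i(C)=0$, choose one for which $e$ is earliest in the circuit. The set $C$ and our assumptions are symmetric in the two runs, so we may assume that it is an exit for $(q,d)$. In particular, $g$ is attached to $q$.

Put $Y=E[q^*]\setminus\{d\}$. Then $e_i(Y)=1$ by the choice of $d$. Moreover $Y\subseteq R_{q^*}$ and $Y\setminus C=\{d^*\}$. There are two cases.

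- If $e$ needs $d^*$, then $e$ is attached to $q^*$.
- Otherwise, Lemma C.1 gives an exit $(g',e')$ for $(q^*,d^*)$ with $e'_i(C)=0$, where $e'$ equals or precedes $e$. By minimality, $e'=e$. So the operand $g'$ of $e$ is attached to $q^*$.

In both cases the gate $e$ shows that $q$ and $q^*$ are linked. $\square$

*Proof of Lemma 6.3.* Put $\varepsilon=1/(8t)$, so that $\sum_i1/\Delta_i\le\varepsilon$. By (S2), $c(\tau(h))$ is a uniformly random child of $h$. Each vertex is therefore discarded with probability at most $\varepsilon$.

Let $\ell_h$ be the number of linked unordered pairs in $Q(h)$, with $\ell_h=0$ if $h$ is discarded. By Lemma 5.6, a gate and its operands are together attached to at most six runs with tops of height $i$. So the sum of $\ell_h$ over all $h$ of height $i$ is at most $\binom62s=15s$.

Consider a vertex $h$ of active height $i$, and put $N=|Q(h)|\ge\Delta_i$. Fix all choices except $\tau(h)$, and suppose that $h$ is kept. By (S2), there are $N^2(1-1/\Delta_i)/2$ unordered pairs in $Q(h)$ whose members have different second vertices. By Lemma 6.2, all but at most $\ell_h$ of these pairs have a member that wins against the other. Winning does not depend on $\tau(h)$, so the expected number of runs that win against $\tau(h)$ is at least

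$$\frac{N(1-1/\Delta_i)}2-\frac{\ell_h}N\ \ge\ \frac{N(1-\varepsilon)}2-\frac{\ell_h}{\Delta_i}.$$

Average over the other choices, and sum over all $h$. The expected number of winning runs is then at least $|Q|(1-\varepsilon)^2/2-15s\varepsilon$. The expected number of runs with a discarded leaf is at most $\varepsilon|Q|$. So the expected number of successful runs is at least

$$|Q|\,(\tfrac12-2\varepsilon)-15s\varepsilon\ \ge\ |Q|/4-2s/t.\qquad\square$$

*Proof of Lemma 6.4.* An *object* is an $\wedge$-gate of $\Gamma$, or a wire into an $\vee$-gate. There are at most $2s$ objects. We let each successful run charge at least $t/2$ objects, and show that each object is charged by at most three runs. The number $W$ of successful runs then satisfies $Wt/2\le6s$, as required.

*The charges.* Let $q$ be successful, with top of height $i$. In this part, all needs are at height $i$. For each mark $d$ of $q$, choose an exit $(g,e)$ for $(q,d)$ such that

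$$e_i(E_{i-1}\setminus\{d\})=0. \tag{$*$}$$

The gate $e$ is an $\vee$-gate, since otherwise it would need $d$. If $d$ is the only mark of $q$ that $g$ needs, charge the wire $(g,e)$. Different marks charge different wires in this way.

Otherwise, charge the earliest node $f$ that is attached to $q$ and needs both $d$ and another mark of $q$. We check that $f$ is an $\wedge$-gate.

- It is not a constant of $\Gamma_i$, because it is true on $R_q$ and needs an edge.
- It is not an input, because an input that is true on $R_q\subseteq E_i$ needs only one edge.
- It is not an $\vee$-gate. If it were, both operands would need the two marks, and one operand would be true on $R_q$. This contradicts the minimality of $f$.

So both operands of $f$ are true on $R_q$, and one of them needs $d$. By minimality, this operand needs no other mark of $q$. Hence $q$ charges $f$ for at most two marks, and it charges at least $t/2$ distinct objects in total.

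*The multiplicity.* Suppose that four successful runs charge the same object, which is a gate $g$ or a wire $(g,e)$. In either case, $g$ is attached to all four. Let $i_0$ be the least height of their tops. By Lemma 5.6, there are two runs $q\ne q'$ among them whose tops have heights $i\ge i'>i_0$, respectively.

Let $D$ be the set of marks of $q$ that $g$ needs at height $i$. Let $D'$ be the set of marks of $q'$ that $g$ needs at height $i'$. Both sets are nonempty.

The function $g_{i_0}$ is not identically $0$, so it is true on a test formed at some vertex $h_0$ of height $i_0$. By (N1) and (N2), this test contains $D\cup D'$. The leaves of $q$ and $q'$ are kept, so their marks have kept heads. By Lemma 5.2(1), these marks are not in $\rho(h_0)$. Every edge of $D\cup D'$ therefore has its tail in $T(h_0)$.

Both runs start above height $i_0$, so both pass through $h_0$. It follows that $T(h_0)\subseteq T(c(q'))$, and hence $D\subseteq B(c(q'))$. By (N1), $g$ needs every edge of $D$ at height $i'$. Since $g_{i'}(R_{q'})=1$, rule (N2) gives

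$$D\subseteq R_{q'}\cap B(c(q'))=\widehat{q'}.$$

If $i=i'$, then the two runs have the same top, and this contradicts (S3). So $i>i'$. By (S4), $D$ consists of a single edge $d$, which is also a mark of $q'$. Thus $d\in D'$.

Since $|D|=1$, the object charged by $q$ is a wire $(g,e)$ that satisfies $(*)$. The run $q'$ charges the same wire, so $D'=\{d\}$, and the wire is an exit for $(q',d)$. This means that $e$ does not need $d$ at height $i'$. But Lemma 5.4 and $(*)$ give

$$e_{i'}(E_{i'}\setminus\{d\})\le e_i(E_{i-1}\setminus\{d\})=0,$$

a contradiction. $\square$

## D Proofs for Section 7

*Proof of Lemma 7.1.* For a word $w\in E^*$, let $(p(w),\gamma(w))$ be the product of the pairs of its edges. Then $p(w)=1$ if and only if $x_d=1$ for all edges $d$ of $w$. Also, $\gamma(w)=1$ if and only if $w=w'dw''$ for some edge $d$ and words $w',w''$ with $y_d=1$ and $p(w'')=1$.

We claim that a node denoting the language $K$ has the value

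$$\Bigl(\ \bigvee_{w\in K}p(w),\ \bigvee_{w\in K}\gamma(w)\Bigr).$$

This is immediate for inputs, for the constant and for sums. For products, it follows from distributivity and the fact that every node denotes a nonempty language. For a star, $K^*$ contains the empty word, so the first component is $1$. The second component is unchanged, because $K\subseteq K^*$ and $\gamma(w_1\cdots w_j)\le\gamma(w_1)\vee\dots\vee\gamma(w_j)$.

Now let $K$ be the set of paths from $r$ to $r$. The tail of every edge is reachable from $r$. So some $w\in K$ has $\gamma(w)=1$ if and only if some edge $d$ has $y_d=1$ and $\mathsf{live}_{\mathrm{head}(d)}(x)=1$. $\square$

*Proof of Lemma 7.2.* Write $(p_a,\gamma_a)$ for the value of a node $a$. The functions $p_a$ depend only on $x$, and a monotone circuit with at most $s$ gates computes all of them.

Draw an arc to each operation from each occurrence of an operand. Label the arc from the left operand of a product $a\cdot b$ with $p_b$, and label all other arcs with $1$. There are at most $2s$ arcs, and at most $s$ of them have a label other than $1$. For every operation $u$, the function $\gamma_u$ is the disjunction of $\gamma_a\wedge\lambda$ over the arcs $a\to u$, where $\lambda$ is the label of the arc.

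We may assume that the output is the last node. Define $o_u=1$ for the output $u$. For the other nodes $a$, in reverse order, let $o_a$ be the disjunction of $\lambda\wedge o_u$ over the arcs $a\to u$, where an empty disjunction is $0$. This takes at most $2s$ disjunctions and $s$ conjunctions.

Expanding both recurrences along the paths of arcs shows that the second component of the output is $\bigvee_d y_d\wedge o_d$. Set $y_d=1$ for a single edge $d$, and all other bits of $y$ to $0$. Definition 3.4 then gives $o_d=\mathsf{live}_{\mathrm{head}(d)}$. Every vertex other than $r$ is the head of an edge, and $\mathsf{live}_r$ is the constant $1$. We have thus built a liveness circuit with at most $4s$ gates. $\square$
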